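\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\C{\mathbb C}\def\HH{\mathbb H}
\def\cH{\mathcal H}\def\cK{\mathcal K}\def\cD{\mathcal D}\def\cZ{\mathcal Z}\def\cU{\mathcal U}
\def\fS{\mathfrak S}\def\Tr{\operatorname{Tr}}\def\Ran{\operatorname{Ran}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\ri{\mathrm i}\def\re{\mathrm e}\def\rd{\mathrm d}\def\1{\mathbf 1}
\def\GW{\mathrm{GW}}\def\ext{\mathrm{ext}}\def\eff{\mathrm{eff}}
\def\eH{\varepsilon_{\rm H}}\def\eL{\varepsilon_{\rm L}}
\def\tG{\widetilde G}\def\tS{\widetilde\Sigma_c}
\def\la{\langle}\def\ra{\rangle}

\title{Existence of solutions to the $\GW^0$ and $\GW$ equations\\ at arbitrary coupling}
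\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Canc\`es, Gontier and Stoltz solved the $\GW^0$ equations for finite electronic systems when the self-energy is multiplied by a small parameter $\lambda$. We prove that these equations have a solution with a positive spectral function for every $\lambda\ge0$, including the physical value $\lambda=1$, provided a level at the chemical potential may be partially occupied. We then show that this proviso cannot be removed, and that uniqueness can fail at $\lambda=1$. Finally, we give a meaning to the fully self-consistent $\GW$ equations and solve them, at physical coupling and with a prescribed number of electrons, for all neutral and positively charged atoms, for highly charged molecules, and for all molecules in a bounded domain.
\end{abstract}

\tableofcontents

\section{Introduction}

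Hedin's GW method~\cite{Hedin} approximates the one-body Green's function $G$ of a molecule by the solution of a nonlinear Dyson equation, in which the self-energy is the product of $G$ and a screened interaction $W$. In the fully self-consistent method, $W$ is computed from $G$. In the $\GW^0$ method, it is replaced by a fixed operator $W^0$ built from a mean-field Hamiltonian $h_1$; see~\cite{vBH,SDL}.

A mathematical framework for these methods is due to Canc\`es, Gontier and Stoltz~\cite{CGS}. With energies measured from the chemical potential $\mu$, they consider the system
\begin{equation}\label{eq:CGS}
\left\{\begin{aligned}
\widetilde\Sigma(\ri\omega)&=K_x-\frac1{2\pi}\int_\R\tG\big(\ri(\omega+\omega')\big)\odot\widetilde{W^0_c}(\ri\omega')\,\rd\omega',\\
\tG(\ri\omega)&=\big[\mu+\ri\omega-h_1-\lambda\widetilde\Sigma(\ri\omega)\big]^{-1},
\end{aligned}\right.
\end{equation}
where $K_x$ is the mean-field exchange operator and $\odot$ is the pointwise product of kernels. Their main theorem~\cite[Section~4.3.2]{CGS} is the following. For $\mu$ in the gap of $h_1$, there are $\lambda_*,r>0$ such that, for $0\le\lambda\le\lambda_*$, the system has exactly one solution within distance $r$ of the non-interacting Green's function in $L^2(\R_\omega,\mathcal B(L^2(\R^3)))$. Two questions are left open there. The first is the physical case $\lambda=1$. The second is the fully self-consistent problem, for which even the definition of the polarizability is an obstacle~\cite[Section~4.1.2]{CGS}. We know of no later progress on either.

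We obtain three results. In all of them, the unknown is the spectral measure of $G$, split into a particle part and a hole part.
\begin{enumerate}
\item The $\GW^0$ equations have a solution for all $\lambda\ge0$ and all $\mu$ (Theorem~\ref{th:exist}). For $\mu<0$, this solution either solves~\eqref{eq:CGS} in the sense of~\cite{CGS}, or has a pole of finite rank at the chemical potential.
\item Both stronger statements that one might hope for are false (Theorem~\ref{th:sharp}). The pole is sometimes unavoidable, and for $\lambda=1$ there can be uncountably many solutions without a pole.
\item The Hartree and exchange terms can be made self-consistent, and the number $N$ of electrons prescribed (Theorem~\ref{th:sc}). With $W^0$ fixed, a solution exists for every molecule whose nuclear charge $Z$ is at least $N$. With $W$ self-consistent as well, a solution exists for every atom with $N\le Z$, for molecules with large $Z$, and in every bounded domain.
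\end{enumerate}

Several ingredients come from earlier work. It is known in the physics literature that GW iterations preserve the positivity of spectral functions~\cite{vBH,SPUL}, and that a Dyson equation can be written as a linear problem on a larger space (see e.g.~\cite{BASB}). The closest mathematical precedent is the work of Canc\`es, Kirsch and Perrin-Roussel~\cite{CKP}, who solve the IPT-DMFT equations on a finite graph by a Schauder-type argument on spectral measures. The use of the Coulomb tail to bind $N\le Z$ electrons comes from Hartree--Fock theory~\cite{LS,Lions}. Our main estimate is a localized version of the Galitskii--Migdal formula~\cite{GM}. Concerning uniqueness, discretized GW equations have many algebraic solutions when positivity is not imposed~\cite{TDSG}. Dyson equations which do not couple different frequencies have exactly one solution with the correct sign~\cite{HRS,Kar}. Theorem~\ref{th:sharp} shows that positivity does not select a solution of the $\GW^0$ equations.

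Section~\ref{sec:stage} introduces the class of Green's functions we work with, and Section~\ref{sec:ops} constructs the GW operators on this class. The results are stated in Section~\ref{sec:GW}. The proofs are gathered in Section~\ref{sec:proofs}.

\section{Setting the stage}\label{sec:stage}

\subsection{Some notation}

Spin is omitted, as in~\cite{CGS}. We set $\cH=L^2(\R^3)$ and $T=-\frac12\Delta$. For an open set $\Lambda$, we regard $L^2(\Lambda)$ as a subspace of $\cH$, and $T$ then carries Dirichlet conditions. The Schatten classes are denoted by $\fS_p$. An operator is \emph{real} if it commutes with complex conjugation. Functions are identified with multiplication operators, and $\rho_\gamma$ is the density of a trace-class operator $\gamma$.

Let $v$ be the convolution by $|x|^{-1}$ on $\R^3$. Its square root maps $\cH$ into $L^6$. For a function $a\ge0$, set
\[
R_a=v^{1/2}av^{1/2},\qquad w_a=a*|x|^{-2}.
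\]
The Hardy--Littlewood--Sobolev and Hardy inequalities give
\begin{equation}\label{eq:HLS}
\Tr(R_aR_b)=\int aw_b\le C\|a\|_{L^{3/2}}\|b\|_{L^{3/2}},\qquad
\int w_a|f|^2\le4\|a\|_{L^1}\|\nabla f\|^2 .
\end{equation}
In particular, $\|fv^{1/2}\|_{\fS_4}\le C\|f\|_{L^3}$, and $a\mapsto R_a$ is continuous from $L^{3/2}$ to $\fS_2$.

A density $\rho\ge0$ is \emph{admissible} if $\rho\in L^1\cap L^{3/2}$ and $w_\rho\in L^\infty$. This is the case if $\rho\in L^1\cap L^\infty$, and then $w_\rho$ tends to $0$ at infinity. It is also the case for $\rho_\gamma$ when $\gamma\ge0$ and $\Tr\gamma+\Tr(T\gamma)<\infty$, and then
\begin{equation}\label{eq:hardy}
\|w_{\rho_\gamma}\|_{L^\infty}\le8\Tr(T\gamma).
\end{equation}

We use three standard facts.
\begin{itemize}
\item[(F1)] If $0\le a_n\le b_n$, $b_n\to b$ in $\fS_p$ and $a_n\to a$ weakly, then $a_n\to a$ in $\fS_p$. Indeed, for a projector $Q$ of finite rank, $\|a_n^{1/2}(1-Q)\|_{\fS_{2p}}^2\le\|(1-Q)b_n(1-Q)\|_{\fS_p}$, which can be made uniformly small.
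\item[(F2)] A finite non-negative function of two Borel subsets of $[0,\infty)$ which is a measure in each argument extends to a measure on $[0,\infty)^2$~\cite[Chapter~2]{BCR}. Its image under addition will be called its \emph{sum measure}. The notion extends to operator values by polarization.
\item[(F3)] (Kakutani--Fan--Glicksberg~\cite{Fan}.) Let $\cZ$ be a non-empty compact convex subset of a Hausdorff locally convex space. A set-valued map from $\cZ$ to itself with closed graph and non-empty convex values has a fixed point.
\end{itemize}

\subsection{Kernel products}

The kernel product of~\cite[Section~2.4]{CGS} is defined by $\la f,(A\odot B)g\ra=\Tr(AgB\overline f)$. For $A$ bounded and $m\in\fS_2$, we write
\[
A\circledast m=A\odot(v^{1/2}mv^{1/2}).
\]
By~\eqref{eq:HLS},
\begin{equation}\label{eq:form}
|\la f,(A\circledast m)g\ra|\le C\|A\|\,\|m\|_{\fS_2}\|f\|_{L^3}\|g\|_{L^3}.
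\end{equation}
Suppose that $m$ is real and $0\le m\le R_\rho$, with $\rho$ admissible. Write $m=\sum_j|e_j\ra\la e_j|$ with real $e_j$, and let $g_j=v^{1/2}e_j$. Since $\sum_j\int g_j^2|f|^2=\Tr(mR_{|f|^2})\le\int w_\rho|f|^2$ for all $f$, we have
\begin{equation}\label{eq:modes}
A\circledast m=\sum_jg_jAg_j,\qquad\sum_jg_j^2\le w_\rho .
\end{equation}
Hence $0\le A\circledast m\le w_\rho$ if $0\le A\le1$. If $A\ge0$ is trace-class, the density of $A\circledast m$ is at most $\rho_Aw_\rho$.

\subsection{Green's functions as pairs of measures}

\begin{definition}[States]
A \emph{state} on $L^2(\Lambda)$ is a pair $A=(A_+,A_-)$ of positive operator-valued Borel measures on $[0,\infty)$ whose total masses add up to the identity. We set
\[
G_\pm(\tau)=\int\re^{-\tau E}A_\pm(\rd E),\qquad\gamma=G_-(0),\qquad
\tG(z)=\int\frac{A_+(\rd E)}{z-E}+\int\frac{A_-(\rd E)}{z+E}.
\]
The state is \emph{gapped} if $A_\pm([0,\delta))=0$ for some $\delta>0$.
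\end{definition}

The measures $A_+$ and $A_-$ are the particle and hole spectral functions, and $\gamma$ is the density matrix. The exact and non-interacting Green's functions of~\cite{CGS} come from gapped states. The function $\tG$ determines the state, except for the splitting of the atom at $0$ between $A_+$ and $A_-$. This splitting describes the occupation of the Fermi level.

We write $A^n\to A$ if $\int f\,\rd A^n_\pm\to\int f\,\rd A_\pm$ weakly for every bounded continuous $f$. Let $\cZ_C$ be the set of states such that
\[
\int E^2\la\phi,(A_++A_-)(\rd E)\phi\ra\le C\|(T+1)\phi\|^2\qquad\text{for all }\phi\in D(T).
\]
This set is convex and metrizable. It is compact by Prokhorov's theorem and a diagonal argument.

\section{Operators arising in the GW method for general states}\label{sec:ops}

\subsection{The polarizability and the screened interaction}

Let $A$ be a real state whose density matrix is trace-class, with admissible density $\rho$. Let $\varpi$ be the sum measure of $v^{1/2}(A_+(\rd E)\odot A_-(\rd E'))v^{1/2}$. For $u=v^{1/2}f$, we have
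\[
0\le\Tr\big(A_+(b)\,u\,A_-(b')\,\overline u\big)\le\int\rho|u|^2,
\]
so that $\varpi$ is real and positive, with total mass at most $R_\rho$. For $\omega\ne0$, set
\begin{equation}\label{eq:pq}
p(\omega)=\int\frac{2\Delta}{\Delta^2+\omega^2}\,\varpi(\rd\Delta),\qquad q(\omega)=p(\omega)\big(1+p(\omega)\big)^{-1}.
\end{equation}
Then $0\le q(\omega)\le p(\omega)\le R_\rho/|\omega|$. The symmetrized irreducible and reducible polarizabilities at $\ri\omega$ are $-p(\omega)$ and $-q(\omega)$, and $\widetilde{W_c}(\ri\omega)=-v^{1/2}q(\omega)v^{1/2}$.

This is the time-domain definition $P(\tau)=-\ri G(\tau)\odot G(-\tau)$ of the polarizability, which only pairs particles with holes. The frequency integral of~\cite{CGS} also contains particle--particle and hole--hole products, whose contribution is formally zero. The former are the ill-defined terms identified in~\cite[Section~4.2.2]{CGS}. For the non-interacting state, \eqref{eq:pq} gives exactly the operator $W_c^0$ of~\cite{CGS}.

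\begin{proposition}\label{prop:RPA}
Let $\varpi$ be a real positive operator-valued measure on $[0,\infty)$ with total mass at most $R_\rho$, and define $q$ by~\eqref{eq:pq}. There is a unique real positive operator-valued measure $\beta$ on $(0,\infty)$ such that
\[
q(\omega)=\int\frac{2\Omega}{\Omega^2+\omega^2}\,\beta(\rd\Omega).
\]
It satisfies $\beta((0,\infty))\le R_\rho$ and $\int2\Omega^{-1}\beta(\rd\Omega)\le1$. If $\varpi$ is supported in $[\Delta_0,\infty)$, so is $\beta$.
\end{proposition}

The proof is in Section~\ref{pf:RPA}. We denote this measure by $\beta[A]$ when $\varpi$ comes from a state $A$.

\subsection{The self-energy}

A \emph{screening measure} is a real positive operator-valued measure $\beta$ on $(0,\infty)$ with total mass at most $R_{\rho^s}$, for some admissible density $\rho^s$. We write $w=w_{\rho^s}$ and $m(\tau)=\int\re^{-\tau\Omega}\beta(\rd\Omega)$.

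For any state $A$, let $\sigma[A,\beta]=(\sigma_+,\sigma_-)$ be the sum measures of $A_\pm(\rd E)\circledast\beta(\rd\Omega)$. They are positive measures on $(0,\infty)$, and by~\eqref{eq:modes} their total masses add up to at most $w$. Their Laplace transforms and the correlation self-energy are
\[
\Sigma_\pm(\tau)=G_\pm(\tau)\circledast m(\tau),\qquad
\tS(z)=\int\frac{\sigma_+(\rd\varepsilon)}{z-\varepsilon}+\int\frac{\sigma_-(\rd\varepsilon)}{z+\varepsilon}.
\]
For $E,\Omega>0$, the residue theorem gives
\[
\frac1{2\pi}\int_\R\frac{2\Omega}{\Omega^2+\omega'^2}\,\frac{\rd\omega'}{\ri(\omega+\omega')\mp E}=\frac1{\ri\omega\mp(E+\Omega)}.
\]
Hence, for a gapped state,
\begin{equation}\label{eq:consistent}
\tS(\ri\omega)=-\frac1{2\pi}\int_\R\tG\big(\ri(\omega+\omega')\big)\odot\widetilde{W_c}(\ri\omega')\,\rd\omega',
\end{equation}
which is the expression in~\eqref{eq:CGS}.

\subsection{The Dyson equation}\label{sec:dyson}

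Let $h$ be self-adjoint on $L^2(\Lambda)$, and let $\sigma=(\sigma_+,\sigma_-)$ be bounded positive operator-valued measures on $(0,\infty)$. We denote by $\cD(h,\sigma)$ the set of states such that
\[
\tG(z)=\big(z-h-\tS(z)\big)^{-1}\qquad\text{for all }z\in\C\setminus\R .
\]
By Naimark's dilation theorem, $\sigma_\pm(b)=V_\pm^*\1_b(L_\pm)V_\pm$, where $V_\pm:L^2(\Lambda)\to\cK_\pm$ is bounded, and $L_\pm\ge0$ is self-adjoint and injective on a Hilbert space $\cK_\pm$, with spectrum the support of $\sigma_\pm$. On $L^2(\Lambda)\oplus\cK_+\oplus\cK_-$, consider the self-adjoint operator
\[
\HH=\begin{pmatrix}h&V_+^*&V_-^*\\V_+&L_+&0\\V_-&0&-L_-\end{pmatrix}.
\]
Let $J$ be the inclusion of the first summand and $V=V_++V_-$. Then $\HH J=Jh+V$ on $D(h)$, and the Schur complement formula gives $J^*(z-\HH)^{-1}J=(z-h-\tS(z))^{-1}$.

It follows that $\cD(h,\sigma)$ is non-empty and convex: its elements correspond to the splittings of $J^*\1_{\{0\}}(\HH)J$ into two positive operators. The splitting into equal halves inherits the symmetries of $h$ and $\sigma$, including reality.

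For $A\in\cD(h,\sigma)$, Douglas' factorization lemma gives $A_-(\{0\})=J^*\nu J$ with $0\le\nu\le\1_{\{0\}}(\HH)$. The operator $P=\1_{(-\infty,0)}(\HH)+\nu$ commutes with $\HH$, and
\[
G_-(\tau)=J^*\re^{\tau\HH}PJ,\qquad G_+(\tau)=J^*\re^{-\tau\HH}(1-P)J .
\]
For $\phi\in D(h)$, we have
\begin{equation}\label{eq:moment}
\int E^2\la\phi,(A_++A_-)(\rd E)\phi\ra=\|\HH J\phi\|^2=\|h\phi\|^2+\|V\phi\|^2 .
\end{equation}
Moreover, $-\la\phi,h\phi\ra\le\int E\la\phi,A_-(\rd E)\phi\ra$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:occ}
\la\phi,\gamma\phi\ra\ge\frac{\la\phi,h\phi\ra^2}{\|\HH J\phi\|^2}\qquad\text{whenever }\la\phi,h\phi\ra<0 .
\end{equation}

\subsection{Continuity properties}

In the next lemma, proved in Section~\ref{pf:cont}, either $\Lambda_n=\Lambda$ for all $n$, or $\Lambda_n=B(0,n)$ and $\Lambda=\R^3$.

\begin{lemma}\label{lem:cont}
Let $A^n\to A$, where $A^n$ is a state on $L^2(\Lambda_n)$.
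\begin{itemize}
\item[(a)] Assume that the states are real with admissible densities, that $\gamma_n\to\gamma$ in $\fS_1$, and that $\rho_n\to\rho$ in $L^{3/2}$. Then the Laplace transforms of $\beta[A^n]$ and $\beta[A]$ satisfy $m_n(\tau)\to m(\tau)$ in $\fS_2$ for all $\tau>0$.
\item[(b)] Let $\beta_n,\beta$ be screening measures such that $\sup_n\|w_n\|_{L^\infty}<\infty$ and $m_n(\tau)\to m(\tau)$ in $\fS_2$ for all $\tau>0$. If $\psi_n\rightharpoonup\psi$ in $H^1$, then $\tS^n(z)\psi_n\rightharpoonup\tS(z)\psi$ in $\cH$ for $z\notin\R$. The same holds for $z=0$ if all the $\beta_n$ are supported in some $[\Delta_0,\infty)$ with $\Delta_0>0$.
\item[(c)] In the situation of (b), let $\theta_n\to\theta$ in $[0,\infty)$. Let $h_n,h$ be self-adjoint on $L^2(\Lambda_n)$, $L^2(\Lambda)$, with $h_n\phi\to h\phi$ for $\phi$ in a core of $h$, and with $\|\psi\|_{H^1}\le C(\|h_n\psi\|+\|\psi\|)$ on $D(h_n)$ uniformly in $n$. If $A'^n\in\cD(h_n,\theta_n\sigma[A^n,\beta_n])$ and $A'^n\to A'$, then $A'\in\cD(h,\theta\sigma[A,\beta])$.
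\end{itemize}
\end{lemma}

\section{The GW approximation at arbitrary coupling}\label{sec:GW}

\subsection{The $\GW^0_\lambda$ equations}

Our assumption on the reference Hamiltonian is that of~\cite[Section~3.4.1]{CGS}. It covers the Hartree and Kohn--Sham operators considered there.
\[
\boxed{\begin{minipage}{0.88\textwidth}
\textbf{Hyp.~1:} $h_1$ is real, self-adjoint and bounded below, with domain $H^2(\R^3)$ and essential spectrum $[0,\infty)$. For some $N_0\ge1$, its $N_0$-th and $(N_0+1)$-st min-max levels satisfy $\eH<\eL$.
\end{minipage}}
\]
Let $\gamma_0=\1_{(-\infty,\eH]}(h_1)$. Its density $\rho_0$ lies in $L^1\cap L^\infty$, and we set $w_0=w_{\rho_0}$ and $\Delta_0=\eL-\eH$. The exchange operator $K_x$, with kernel $-\gamma_0(x,y)/|x-y|$, is non-positive and Hilbert--Schmidt. The non-interacting state defines a screening measure $\beta^0$, which is supported in $[\Delta_0,\infty)$ by Proposition~\ref{prop:RPA}.

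\begin{definition}[The $\GW^0_\lambda$ problem]
Given $\lambda\ge0$ and $\mu\in\R$, find a state $A$ on $\cH$ such that
\[
A\in\cD\big(h_1+\lambda K_x-\mu,\ \lambda\sigma[A,\beta^0]\big).
\]
\end{definition}

\begin{theorem}[Existence for all couplings]\label{th:exist}
Assume Hyp.~1.
\begin{itemize}
\item[(i)] The $\GW^0_\lambda$ problem has a solution for every $\lambda\ge0$ and every $\mu\in\R$.
\item[(ii)] Let $\mu<0$. For every solution, $\tG$ is meromorphic in the strip $|\Re z|<\min(|\mu|,\Delta_0)$, with simple poles and residues of finite rank. If $0$ is not a pole, the solution is gapped, and $\tG(\ri\,\cdot)$ belongs to $L^p(\R_\omega,\mathcal B(\cH))$ for all $1<p\le\infty$ and solves~\eqref{eq:CGS}.
\item[(iii)] Let $\mu\in(\eH,\eL)$. For $\lambda$ small enough, the solution is unique among all states, and its Green's function is the one constructed in~\cite{CGS}.
\end{itemize}
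\end{theorem}

The proof is in Section~\ref{pf:exist}. Statement (iii) shows in particular that the perturbative solution of~\cite{CGS} has a positive spectral function.

\subsection{Optimality}

One would like to exclude the pole in (ii), and to extend (iii) to all $\lambda$. Neither is possible.

\begin{theorem}\label{th:sharp}
\begin{itemize}
\item[(i)] Assume Hyp.~1, and that $\eL<0$ is a simple eigenvalue of $h_1$ whose eigenfunction is non-zero almost everywhere. There is $s<0$ such that, for all small $\lambda>0$ and for $\mu=\eL+s\lambda\in(\eH,\eL)$, every solution of the $\GW^0_\lambda$ problem has a pole at $0$.
\item[(ii)] There are a finite-rank perturbation $h_1$ of $T$ satisfying Hyp.~1, and $\mu\in(\eH,\eL)$, for which the $\GW^0_\lambda$ problem with $\lambda=1$ has uncountably many gapped solutions.
\end{itemize}
\end{theorem}

The proof is in Section~\ref{pf:sharp}. In (i), no solution with a positive spectral function lies in the space $L^2(\R_\omega,\mathcal B(\cH))$ used in~\cite{CGS}. The condition on the eigenfunction holds for Schr\"odinger operators with Coulomb-type potentials, by unique continuation. The solutions in (ii) do lie in that space. The operator in (ii) is a nonlocal model Hamiltonian, and we do not claim non-uniqueness for the Hartree operator of a specific molecule.

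\subsection{Full self-consistency with a prescribed number of electrons}

Consider $M$ nuclei of charges $z_k>0$ at positions $X_k$, and set
\[
Z=\sum_{k=1}^Mz_k,\qquad v_\ext=-\sum_{k=1}^M\frac{z_k}{|x-X_k|},\qquad F[\gamma]=\rho_\gamma*|x|^{-1}+K[\gamma],
\]
where $K[\gamma]$ has kernel $-\gamma(x,y)/|x-y|$. No coupling parameter appears in what follows.

\begin{definition}[The $\GW_N$ and $\GW^0_N$ problems in $\Lambda$]
Given $N>0$, find $\mu\in\R$ and a real state $A$ on $L^2(\Lambda)$ such that $\Tr\gamma=N$, $\Tr(T\gamma)<\infty$ and
\[
A\in\cD\big(T+v_\ext+F[\gamma]-\mu,\ \sigma[A,\beta]\big).
\]
Here $\beta=\beta[A]$ for the $\GW_N$ problem, and $\beta=\beta^0$ for the $\GW_N^0$ problem.
\end{definition}

Thus $\GW_N$ is the fully self-consistent scheme of~\cite{Hedin,SDL}, in which the Hartree term, the exchange term and the screened interaction are all computed from $G$.

\begin{theorem}\label{th:sc}
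\begin{itemize}
\item[(i)] If $\Lambda$ is a non-empty bounded open set, both problems have a solution for every molecule and every $N>0$.
\item[(ii)] Let $\Lambda=\R^3$ and $0<N\le Z$. The $\GW^0_N$ problem has a solution for every molecule. The $\GW_N$ problem has a solution if $M=1$, and also if $Z\ge Z_*(N,M)$, for a constant $Z_*(N,M)$ independent of the positions of the nuclei. These solutions have $\mu\le0$, and $\mu<0$ when $N<Z$.
\end{itemize}
\end{theorem}

The proof occupies Sections~\ref{pf:GM} to~\ref{pf:whole}.

\section{Conclusion}

Within the class of Green's functions with a positive spectral function, the $\GW^0$ equations are solvable at every coupling, while the presence of a gap and uniqueness may both fail. The fully self-consistent equations are solvable for atoms, for highly charged molecules and for confined systems.

We have not solved the $\GW_N$ problem in $\R^3$ for all molecules with $N\le Z$, and in particular not for neutral molecules with $M\ge2$. The missing step is to prevent a cluster of electrons from escaping to infinity together with its own screening. Our proofs also say nothing about the convergence of iterative algorithms outside the perturbative regime.

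\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:RPA}}\label{pf:RPA}

For $s\in\C\setminus(-\infty,0]$, let $\hat p(s)=\int2\Delta(\Delta^2+s)^{-1}\varpi(\rd\Delta)$. Its numerical range lies in the convex cone generated by $1$ and $1/s$, which is at positive distance from $-1$. Hence $\hat q=1-(1+\hat p)^{-1}$ is analytic on $\C\setminus(-\infty,0]$. For $\Im s>0$,
\[
\Im\hat q=(1+\hat p)^{-1}(\Im\hat p)(1+\hat p^*)^{-1}\le0 .
\]
For $s>0$, we have $0\le\hat q\le1$, and $\hat q(s)\to0$ as $s\to+\infty$.

Each function $\la f,\hat qf\ra$ is therefore a Stieltjes function~\cite[Chapter~7]{SSV}: it equals $\int(t+s)^{-1}\nu_f(\rd t)$ for a unique positive measure $\nu_f$ on $[0,\infty)$. This measure has no atom at $0$, since $\hat q\le1$. Setting $t=\Omega^2$ and polarizing, we obtain $\beta$, which is real by uniqueness. Letting $\omega\to0$ gives $\int2\Omega^{-1}\beta(\rd\Omega)\le1$. Integrating in $\omega$ gives
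\[
\beta((0,\infty))=\frac1{2\pi}\int_\R q\le\frac1{2\pi}\int_\R p\le R_\rho .
\]
If $\varpi$ is supported in $[\Delta_0,\infty)$, then $\hat p$ is analytic near $(-\Delta_0^2,\infty)$ and non-negative on this interval. The same is then true of $\hat q$, and Stieltjes inversion gives the support of $\beta$. \qed

\subsection{Proof of Lemma~\ref{lem:cont}}\label{pf:cont}

The functions $E\mapsto\re^{-\tau E}$, $\tau>0$, span a dense subspace of $C_0([0,\infty))$. So a bounded sequence of measures on $[0,\infty)$ converges vaguely if and only if its Laplace transforms converge for all $\tau>0$.

\paragraph{Proof of (a).}
Since $0\le G^n_-(\tau)\le\gamma_n$, (F1) gives $G_-^n(\tau)\to G_-(\tau)$ in $\fS_1$. If $f$ is a Schwartz function, $u=v^{1/2}f$ is bounded, and
\[
\int\re^{-\tau\Delta}\la f,\varpi_n(\rd\Delta)f\ra=\Tr\big(G^n_+(\tau)\,u\,G^n_-(\tau)\,\overline u\big)
\]
converges to the corresponding quantity for $A$. Hence $p_n(\omega)\to p(\omega)$ weakly for $\omega\ne0$. As $p_n(\omega)\le R_{\rho_n}/|\omega|$ and $R_{\rho_n}\to R_\rho$ in $\fS_2$, the convergence holds in $\fS_2$ by (F1). Thus $q_n(\omega)\to q(\omega)$ in norm.

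By Proposition~\ref{prop:RPA}, the measures $\beta_n=\beta[A^n]$ are uniformly bounded, and $\beta_n((0,\varepsilon])\le\varepsilon/2$. Any vague limit point of $\la f,\beta_nf\ra$ therefore has no atom at $0$ and represents $\la f,qf\ra$, so it equals $\la f,\beta[A]f\ra$. It follows that $m_n(\tau)\to m(\tau)$ weakly. Since $m_n(\tau)\le R_{\rho_n}$, (F1) concludes the proof.

\paragraph{Proof of (b).}
Let $\phi\in H^1$ and $\tau>0$. We claim that $\la\phi,\Sigma^n_\pm(\tau)\psi_n\ra\to\la\phi,\Sigma_\pm(\tau)\psi\ra$. By~\eqref{eq:form}, we may replace $m_n(\tau)$ and $m(\tau)$ by a fixed finite-rank truncation of $m(\tau)$, up to an error which is arbitrarily small for large $n$. By~\eqref{eq:modes}, it remains to consider finitely many terms $\la g_j\phi,G^n_\pm(\tau)g_j\psi_n\ra$, with $g_j\in L^6$. Multiplication by $g_j$ is compact from $H^1$ to $L^2$, so $g_j\psi_n\to g_j\psi$ strongly. Since $G_\pm^n(\tau)\to G_\pm(\tau)$ weakly, the claim follows.

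The complex measures $\la\phi,\sigma^n_\pm\psi_n\ra$ have total variation at most $\|w_n\|_{L^\infty}\|\phi\|\|\psi_n\|$, so they converge vaguely. We test them against $(z\mp\varepsilon)^{-1}$ and conclude by density of $H^1$ in $\cH$.

\paragraph{Proof of (c).}
Fix $z\notin\R$ and $\xi\in L^2(\Lambda)$, and let $\psi_n=\tG'^n(z)\xi$. Then $\psi_n\rightharpoonup\psi=\tG'(z)\xi$ in $\cH$. By the Dyson equation, $h_n\psi_n$ is bounded, so the convergence is weak in $H^1$. For $\phi$ in the core and $n$ large,
\[
\la(\overline z-h_n)\phi,\psi_n\ra-\theta_n\la\phi,\tS^n(z)\psi_n\ra=\la\phi,\xi\ra .
\]
By (b), we can pass to the limit. We obtain $\psi\in D(h)$ and $(z-h-\theta\tS(z))\psi=\xi$. \qed

\subsection{Proof of Theorem~\ref{th:exist}}\label{pf:exist}

Let $h=h_1+\lambda K_x-\mu$. Its graph norm is equivalent to the $H^2$ norm.

\paragraph{Proof of (i).}
For every state $A$, the dilation of $\lambda\sigma[A,\beta^0]$ satisfies $V^*V\le\lambda w_0$. By~\eqref{eq:moment}, there is a constant $C$ such that $\cD(h,\lambda\sigma[A,\beta^0])\subset\cZ_C$ for all $A$. The map $A\mapsto\cD(h,\lambda\sigma[A,\beta^0])$ on $\cZ_C$ has non-empty convex values, and its graph is closed by Lemma~\ref{lem:cont}(c). By (F3), it has a fixed point.

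\paragraph{Proof of (ii).}
The measures $\sigma_\pm$ are supported in $[\Delta_0,\infty)$, and $\sigma_{\rm ess}(h)=[|\mu|,\infty)$. Since $w_0$ is bounded and vanishes at infinity, $V$ is compact from $H^2$ to $\cK_+\oplus\cK_-$. Let $\HH_0=h\oplus L_+\oplus(-L_-)$, so that $\HH-\HH_0=VJ^*+JV^*$. The operators $VJ^*(\HH_0\pm\ri)^{-1}$ and $VJ^*(\HH\pm\ri)^{-1}$ are compact, hence so is the difference of the two resolvents. By Weyl's theorem, the spectrum of $\HH$ in the interval $|E|<\min(|\mu|,\Delta_0)$ is discrete. This proves the first assertion.

If $0$ is not a pole, the state is gapped and $\|\tG(\ri\omega)\|\le(\omega^2+\delta^2)^{-1/2}$ for some $\delta>0$. Then~\eqref{eq:CGS} follows from~\eqref{eq:consistent}.

\paragraph{Proof of (iii).}
Let $d=\operatorname{dist}(\mu,\sigma(h_1))$. Every solution satisfies
\[
\|K_x+\tS(\ri\omega)\|\le C_1:=\|K_x\|+\|w_0\|_{L^\infty}/\Delta_0 .
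\]
If $\lambda C_1\le d/2$, a Neumann series gives $\|\tG(\ri\omega)\|\le2(\omega^2+d^2)^{-1/2}$, so the solution is gapped. By the resolvent formula,
\[
\big\|\tG(\ri\omega)-(\mu+\ri\omega-h_1)^{-1}\big\|\le\frac{2\lambda C_1}{\omega^2+d^2}.
\]
For small $\lambda$, the function $\tG(\ri\,\cdot)$ thus lies in the ball where uniqueness is proved in~\cite{CGS}. Finally, a gapped state is determined by its Green's function. \qed

\subsection{Proof of Theorem~\ref{th:sharp}}\label{pf:sharp}

Both parts rest on a reduction to the Fermi level. Let $h$ be self-adjoint with domain $H^2$, and let $0$ be an isolated eigenvalue of $h$ with projector $Q$ of finite rank. For $0\le\nu\le Q$, let $A^\nu$ be the state with $\tG(z)=(z-h)^{-1}$ and $A_-(\{0\})=\nu$.

\begin{lemma}\label{lem:red}
Let $\lambda_n\to0^+$, and let $b_n$ be bounded self-adjoint operators with $\|b_n\|\to0$ and $\|b_nQ\|=O(\lambda_n)$. Let $\sigma^n$ be uniformly bounded and supported in $[\Delta_0,\infty)$. Assume that
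\[
Q\big(\lambda_n^{-1}b_n+\tS^n(0)\big)Q\longrightarrow h_\eff\quad\text{on }\Ran Q,
\]
and let $A^n\in\cD(h+b_n,\lambda_n\sigma^n)$. Then, along a subsequence, $A^n\to A^\nu$, where
\begin{equation}\label{eq:aufbau}
\1(h_\eff<0)\le\nu\le\1(h_\eff\le0)\quad\text{on }\Ran Q.
\end{equation}
If $h_\eff$ is invertible, $A^n$ is gapped for large $n$. If $Q$ has rank one and all the $A^n$ are gapped, then $\nu\in\{0,Q\}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:moment}, a subsequence converges. Since $\tG^n(z)\to(z-h)^{-1}$, its limit is some $A^\nu$.

Set $B_n(z)=b_n+\lambda_n\tS^n(\lambda_nz)$. Locally uniformly in $z\in\C$, we have
\[
\|B_n\|\to0,\qquad\|B_nQ\|+\|QB_n\|=O(\lambda_n),\qquad\lambda_n^{-1}QB_nQ\to h_\eff .
\]
The block of $\lambda_nz-h-B_n(z)$ on $\Ran(1-Q)$ has a uniformly bounded inverse, and its Schur complement is $\lambda_n(z-h_\eff+o(1))$. Therefore
\[
\lambda_n\tG^n(\lambda_nz)\longrightarrow Q(z-h_\eff)^{-1}Q,
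\]
locally uniformly outside $\sigma(h_\eff)$. If $h_\eff$ is invertible, $\tG^n$ is thus bounded near $0$, and $A^n$ is gapped.

In general, the spectral measure of $\tG^n$, dilated by $\lambda_n^{-1}$, converges vaguely to that of $h_\eff$. For every $\delta>0$, it follows that $\liminf A^n_\pm([0,\delta])\ge\1(\pm h_\eff>0)$ as quadratic forms. Letting $n\to\infty$ and then $\delta\to0$ gives~\eqref{eq:aufbau}.

Suppose now that $Q$ has rank one. The dilation $\HH_n$ differs from $h\oplus L_+^n\oplus(-L_-^n)$ by $o(1)$ in norm. Its spectrum in a fixed interval $(-\delta,\delta)$ is therefore a single eigenvalue. If $A^n$ is gapped, one of the two operators $A^n_\pm([0,\delta))$ vanishes. Hence one of the two operators $A^\nu_\pm(\{0\})$ vanishes.
\end{proof}

We apply this lemma with $h=h_1-\eL$. Let $\beta$ be a screening measure supported in $[\Delta_0,\infty)$, with $q(0)=\int2\Omega^{-1}\beta(\rd\Omega)$, and write $\tS[A]$ for the self-energy of $\sigma[A,\beta]$. Directly from the definitions,
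\begin{gather}
Q\tS[A^\nu](0)Q=Q\tS[A^0](0)Q+S(\nu),\qquad S(\nu):=Q\big(\nu\circledast q(0)\big)Q,\label{eq:S}\\
\tS[A^0](0)\le\tfrac12\,\gamma_0\circledast q(0)-\tfrac12\,Q\circledast q(0).\label{eq:ell}
\end{gather}
For~\eqref{eq:ell}, we bounded $(E+\Omega)^{-1}$ by $\Omega^{-1}$ in the hole part, and kept only the atom at $E=0$ in the particle part.

\paragraph{Proof of (i).}
Take $\beta=\beta^0$. Let $Q=|\phi\ra\la\phi|$ with $\phi$ real, and set
\[
S=\la v^{1/2}\phi^2,q(0)v^{1/2}\phi^2\ra,\qquad\ell=\la\phi,(K_x+\tS[A^0](0))\phi\ra .
\]

We first check that $S>0$. Otherwise $p(0)v^{1/2}\phi^2=0$, which means that $(1-\gamma_0)u\gamma_0=0$ for $u=\phi^2*|x|^{-1}$. Multiplication by $u$ then preserves the finite-dimensional space $\Ran\gamma_0$, so it has an eigenvector. Hence $u$ is constant on a set of positive measure. Almost everywhere on this set, $4\pi\phi^2=-\Delta u=0$, a contradiction.

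Since $q(0)\le1$, we have $\gamma_0\circledast q(0)\le-K_x$. Together with $K_x\le0$ and~\eqref{eq:ell}, this gives $\ell\le-S/2$. We choose $s=\ell+S/4<0$.

Suppose that gapped solutions $A^n$ exist for some $\lambda_n\to0^+$ and $\mu_n=\eL+s\lambda_n$. By~\eqref{eq:moment}, we may assume that they converge. By Lemma~\ref{lem:cont}(b), Lemma~\ref{lem:red} applies with $b_n=\lambda_n(K_x-s)$. The limit is $A^\nu$ with $\nu\in\{0,Q\}$. By~\eqref{eq:S}, $h_\eff=-S/4$ if $\nu=0$, and $h_\eff=3S/4$ if $\nu=Q$. Both cases contradict~\eqref{eq:aufbau}. We conclude with Theorem~\ref{th:exist}(ii).

\paragraph{Proof of (ii).}
\emph{Step 1: the model.} Let $\phi_0\in C_c^\infty(B(0,1))$ be real, radial and normalized. Let $f_a=x_a\zeta(|x|)$, $a=1,2,3$, be normalized, with $\zeta\in C_c^\infty((2,3))$ real. Let $\gamma_0$ and $Q$ be the projectors onto $\phi_0$ and onto the span of the $f_a$, and set
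\[
\hat h=(1-\gamma_0-Q)\,T\,(1-\gamma_0-Q)-2\gamma_0-Q .
\]
This rotation-invariant operator satisfies Hyp.~1 with $N_0=1$, $\eH=-2$ and $\eL=-1$. Since the supports are disjoint, $K_xQ=0$ and $Q(\gamma_0\circledast m)Q=0$ for every $m$.

We take $h_1=\alpha^{-2}U\hat hU^*$, where $(Uf)(x)=\alpha^{-3/2}f(x/\alpha)$ and $\alpha>0$ is small. This is a finite-rank perturbation of $T$. Conjugating by $U$ and multiplying energies by $\alpha^2$ replaces $h_1$ by $\hat h$ and $v$ by $\alpha v$. The problem for $h_1$ with $\lambda=1$ thus becomes
\begin{equation}\label{eq:scaled}
A\in\cD\big(\hat h+\alpha K_x-\mu,\ \alpha^2\sigma[A,\beta_\alpha]\big).
\end{equation}
Here $K_x$, $\varpi$ and $p$ are those of $\hat h$, and $\beta_\alpha$ represents $q_\alpha=p(1+\alpha p)^{-1}$.

By Proposition~\ref{prop:RPA} applied to $\alpha\varpi$, the measure $\beta_\alpha$ is supported in $[1,\infty)$ and has total mass at most $R_{\rho_0}$. We have $\|q_\alpha(\omega)-p(\omega)\|_{\fS_2}\le C\alpha/(1+\omega^2)$ and $m_\alpha(\tau)=\frac1{2\pi}\int q_\alpha(\omega)\cos(\omega\tau)\,\rd\omega$. So Lemma~\ref{lem:cont}(b) applies as $\alpha\to0$, with limiting screening measure $\varpi$. We use \eqref{eq:S} and~\eqref{eq:ell} for this limiting measure, that is, with $p(0)$ in place of $q(0)$.

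\emph{Step 2: computation of $S$.} Let $D=v^{1/2}p(0)v^{1/2}$. For a real density $n$ with potential $u=n*|x|^{-1}$,
\[
\la n,Dn\ra=2\big\la(1-\gamma_0)u\phi_0,(\hat h+2)^{-1}(1-\gamma_0)u\phi_0\big\ra .
\]
For the radial density $n=\sum_af_a^2$, the potential is constant on $B(0,1)$, so this quantity vanishes. For $n=f_1f_2$, the potential is a non-zero multiple of $x_1x_2$ on $B(0,1)$, so $\kappa:=\la f_1f_2,Df_1f_2\ra>0$. Rotations act irreducibly on traceless symmetric matrices, whence
\[
\la f_af_b,Df_cf_d\ra=\kappa\big(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}-\tfrac23\delta_{ab}\delta_{cd}\big).
\]
In the basis $(f_a)$, we have $S(\nu)_{ab}=\sum_{c,d}\nu_{cd}\la f_af_c,Df_df_b\ra$, that is,
\[
S(\nu)=\kappa\big(\nu^{\mathsf T}+(\Tr\nu)\,Q-\tfrac23\nu\big).
\]
Let $f_\pm=(f_1\pm\ri f_2)/\sqrt2$ and $\nu_*=|f_+\ra\la f_+|$. In the basis $(f_+,f_3,f_-)$, we find $S(\nu_*)=\kappa\operatorname{diag}(\frac13,1,2)$.

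By rotation invariance, $Q\tS[A^0](0)Q=\ell Q$ for some $\ell\in\R$. Since $S(Q)=\frac{10}3\kappa Q$, inequality~\eqref{eq:ell} gives $\ell\le-\frac53\kappa$. We choose $s=\ell+\frac23\kappa<0$ and $\mu=-1+s\alpha^2$, which lies in $(-2,-1)$ for small $\alpha$.

\emph{Step 3: an invariant set.} Call a state \emph{axial} if it is invariant under the rotations about the third axis. Fix $C$ so large that $\cZ_C$ contains $A^{\nu_*}$ and the right-hand side of~\eqref{eq:scaled}, for all $A$ and all $\alpha\le1$. Let $\widetilde\Sigma_c^\alpha[A]$ be the self-energy of $\sigma[A,\beta_\alpha]$, and set
\[
\cU_\alpha=\Big\{A\in\cZ_C\text{ axial}:\ \big\|Q\widetilde\Sigma_c^\alpha[A](0)Q-\ell Q-S(\nu_*)\big\|\le\kappa/6\Big\}.
\]
This set is convex and compact, and it contains $A^{\nu_*}$ for small $\alpha$. We claim that the following holds for small $\alpha$: if $A\in\cU_\alpha$ and $A'$ is an axial element of the right-hand side of~\eqref{eq:scaled}, then $A'$ is gapped, $A'\in\cU_\alpha$, and $\|Q\gamma'Q-\nu_*\|<1/4$.

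Otherwise, take counterexamples $A^n,A'^n$ with $\alpha_n\to0$. We apply Lemma~\ref{lem:red} to $A'^n$, with $h=\hat h+1$, $\lambda_n=\alpha_n^2$ and $b_n=\alpha_nK_x-s\alpha_n^2$. Along a subsequence, the matrices $Q\widetilde\Sigma_c^{\alpha_n}[A^n](0)Q-sQ$ converge to some $h_\eff$. By axial symmetry, $h_\eff$ is diagonal in the basis $(f_+,f_3,f_-)$. It lies within $\kappa/6$ of $\kappa\operatorname{diag}(-\frac13,\frac13,\frac43)$. So $A'^n$ is gapped for large $n$, and $A'^n\to A^{\nu_*}$ by~\eqref{eq:aufbau}. Then $Q\gamma_n'Q\to\nu_*$, and $A'^n\in\cU_{\alpha_n}$ for large $n$ by Lemma~\ref{lem:cont}(b) and~\eqref{eq:S}. This contradiction proves the claim.

By (F3) and Lemma~\ref{lem:cont}(c), equation~\eqref{eq:scaled} has a solution in $\cU_\alpha$, and this solution is gapped. The imaginary part of its matrix $(\la f_a,\gamma f_b\ra)$ is antisymmetric, non-zero, and invariant under the rotations about the third axis. It therefore determines that axis. Since~\eqref{eq:scaled} is rotation-invariant, rotating the axis produces uncountably many gapped solutions. \qed

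\subsection{A localized Galitskii--Migdal inequality}\label{pf:GM}

Applying Hardy's inequality to each term of the spectral decomposition of a self-adjoint $\gamma\in\fS_1$, we obtain
\begin{equation}\label{eq:F}
\|F[\gamma]\phi\|\le4\|\gamma\|_{\fS_1}\|\nabla\phi\|,\qquad\text{and similarly}\qquad\|v_\ext\phi\|\le2Z\|\nabla\phi\| .
\end{equation}
If $\Lambda$ is bounded, the Dirichlet heat kernel is dominated by the free one. Hence $(T+1)^{-1}\in\fS_2$, and $(T+b)^{-7/4}$ is trace-class with density at most $Cb^{-1/4}$.

\begin{lemma}\label{lem:GM}
Let $\Lambda$ be bounded, let $0<\theta\le1$, and let $\beta$ be a screening measure. Let $A$ be a state with $\gamma\in\fS_1$ and bounded density $\rho$, such that
\[
A\in\cD\big(h,\theta\sigma[A,\beta]\big),\qquad h=T+v_\ext+\theta F[\gamma]-\mu .
\]
Then $\Tr(T\gamma)<\infty$. Moreover, for every real, bounded and Lipschitz function $\eta$,
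\begin{equation}\label{eq:GM}
\Tr(T\eta\gamma\eta)-\frac12\int|\nabla\eta|^2\rho+\int\eta^2(v_\ext-\mu)\rho\le2\Big(\int\eta^2\rho w\Big)^{1/2}\Big(\int\eta^2\rho\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We use the dilation of Section~\ref{sec:dyson} and set $X_\pm=V_\pm^*PJ$. The operators $PJ$ and $V_-$ are Hilbert--Schmidt. By~\eqref{eq:modes},
\begin{equation}\label{eq:Xminus}
|\Tr(\eta^2X_-)|\le\|V_-\eta\|_{\fS_2}\|PJ\eta\|_{\fS_2}\le\Big(\int\eta^2\rho w\Big)^{1/2}\Big(\int\eta^2\rho\Big)^{1/2}.
\end{equation}
The operator $V_+$ need not be Hilbert--Schmidt. The main point is that $X_+$ nevertheless contributes exactly as much as $X_-$.

\emph{Step 1: $X_+\in\fS_1$ and $\Tr(\eta^2X_+)=\overline{\Tr(\eta^2X_-)}$.}
For $t>0$, let $Y_t=\re^{-t\HH}(1-P)^{1/2}J$. Then $Y_th=\HH Y_t-\re^{-t\HH}(1-P)^{1/2}V$ is bounded. Since $(h+\ri)^{-1}\in\fS_2$, we get $Y_t\in\fS_2$. So $G_+(2t)=Y_t^*Y_t$ is trace-class, and by~\eqref{eq:modes} so is $\Sigma_+(2t)$. Thus both operators $\re^{-tL_\pm}V_\pm$ are Hilbert--Schmidt. As $L_\pm$ is injective, they tend to $0$ in $\fS_2$ when $t\to\infty$. Define
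\[
\Phi_+(t)=(\re^{-tL_+}V_+)^*\,\re^{t\HH}PJ,\qquad
\Phi_-(t)=-(\re^{-tL_-}V_-)^*\,\re^{-t\HH}(1-P)J .
\]
By the above, $\Phi_\pm(t)\to0$ in $\fS_1$ as $t\to\infty$. Since $V_-^*J=0$, we have $\Phi_\pm(0)=X_\pm$. For $y\in D(L_\pm)$, we have $\HH y=\pm L_\pm y+JV_\pm^*y$. Differentiating, we find $\Phi_\pm'=\theta\,\Sigma_\pm G_\mp$ on $(0,\infty)$, so that
\[
X_\pm=\Phi_\pm(t)-\theta\int_0^t\Sigma_\pm(\tau)G_\mp(\tau)\,\rd\tau .
\]
Both integrands are bounded in $\fS_1$ by $\|w\|_{L^\infty}\Tr\gamma$. In particular, $X_+\in\fS_1$. By~\eqref{eq:modes} applied to $m(\tau)$, and since $\eta$ commutes with the real functions $g_j$,
\[
\Tr(\eta^2\Sigma_+G_-)=\sum_j\Tr(\eta^2g_jG_+g_jG_-)=\sum_j\overline{\Tr(\eta^2g_jG_-g_jG_+)}=\overline{\Tr(\eta^2\Sigma_-G_+)} .
\]
Letting $t\to\infty$ completes Step~1.

\emph{Step 2: the energy identity.}
Let $\mathcal E=-J^*P\HH J$, a non-negative operator defined on $D(T)$. From $\HH J=Jh+V$, we obtain
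\begin{equation}\label{eq:id}
\mathcal E+\gamma T=-\gamma\big(v_\ext+\theta F[\gamma]-\mu\big)-(X_++X_-)^*\qquad\text{on }D(T).
\end{equation}
The right-hand side is trace-class, because $\rho$ is bounded with bounded support, so that $\gamma^{1/2}v_\ext\in\fS_2$ and $F[\gamma]$ is bounded. In an eigenbasis of $T$, both terms on the left have non-negative diagonal elements. Therefore $\Tr(T\gamma)<\infty$, and $|\HH|^{1/2}P^{1/2}J$ is Hilbert--Schmidt. So $\mathcal E$ extends to a trace-class operator, and by difference so does $\gamma T$.

We multiply~\eqref{eq:id} by $\eta^2$ and take the real part of the trace. We have $\Tr(\eta^2\mathcal E)\ge0$. The IMS formula, applied to the eigenfunctions of $\gamma$, gives
\[
\Re\Tr(\eta^2\gamma T)=\Tr(T\eta\gamma\eta)-\frac12\int|\nabla\eta|^2\rho .
\]
Finally,
\[
\Tr(\eta^2\gamma F[\gamma])=\iint\eta(x)^2\,\frac{\rho(x)\rho(y)-|\gamma(x,y)|^2}{|x-y|}\,\rd x\,\rd y\ge0 .
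\]
Inequality~\eqref{eq:GM} now follows from Step~1 and~\eqref{eq:Xminus}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sc}(i)}\label{pf:box}

We treat both problems together. For $\GW_N$, let $\beta=\beta[A]$, $w=w_\rho$ and $N_*=N$. For $\GW^0_N$, let $\beta=\beta^0$, $w=w_0$ and $N_*=N_0$.

\paragraph{Step 1: truncation.}
Fix $B>0$, to be chosen at the end. Given $\mu$ and a real state $A$ with bounded density, set
\[
\theta=\frac1{\max\big(1,\ N^{-1}\Tr\gamma,\ B^{-1}\|w\|_{L^\infty}\big)},\qquad k=T+v_\ext+\theta F[\gamma],
\]
and let $A'\in\cD(k-\mu,\theta\sigma[A,\beta])$. In the associated dilation, $\|V\|^2\le B$. By~\eqref{eq:HLS} and~\eqref{eq:F},
\begin{equation}\label{eq:c0}
\|(k-T)\phi\|+\|V\phi\|\le c_0\|\nabla\phi\|,\qquad c_0=2Z+4N+2\sqrt{N_*}.
\end{equation}
Note that $c_0$ does not depend on $B$.

\paragraph{Step 2: large $\mu$.}
Choose more than $4N$ orthonormal functions $\phi_j\in C_c^\infty(\Lambda)$. Let $c=\max_j(\|T\phi_j\|+c_0\|\nabla\phi_j\|)$ and $\mu_+=3c$. If $\mu=\mu_+$, then~\eqref{eq:occ} gives
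\[
\la\phi_j,\gamma'\phi_j\ra\ge\frac{(\mu-c)^2}{(\mu+c)^2}=\frac14,
\]
so that $\Tr\gamma'>N$.

\paragraph{Step 3: a bound on $\gamma'$.}
By~\eqref{eq:c0}, there is $a\ge2$, depending only on $c_0$, such that $\|(k-T)\phi\|\le\frac12\|(T+a)\phi\|$. Let $\mu\le\mu_+$ and $b=\max(a,-\mu)$. Then $k+b\ge1$ and $(k+b)^{-2}\le4(T+b)^{-2}$.

The operator $Y=P^{1/2}J$ satisfies, on $D(T)$,
\[
|\HH|\,Y+Y(k+b)=X,\qquad X:=(b+\mu)Y-P^{1/2}V,\qquad\|X\|\le a+\mu_++\sqrt B .
\]
Hence $Y=\int_0^\infty\re^{-t|\HH|}X\re^{-t(k+b)}\,\rd t$. Since $\|(k+b)^{7/8}\re^{-t(k+b)}\|\le Ct^{-7/8}\re^{-t/2}$, the operator $Y(k+b)^{7/8}$ is bounded by $C\|X\|$. By operator monotonicity of $x\mapsto x^{7/8}$,
\begin{equation}\label{eq:gammabound}
\gamma'=Y^*Y\le C_B\,(T+b)^{-7/4},
\end{equation}
where $C_B$ is independent of $A$ and of $\mu\le\mu_+$. In particular, there is $\mu_-<0$ such that $\Tr\gamma'<N$ when $\mu=\mu_-$.

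\paragraph{Step 4: the fixed point.}
By~\eqref{eq:moment} and~\eqref{eq:c0}, there is $C$ such that $A'\in\cZ_C$ whenever $\mu\in I:=[\mu_-,\mu_+]$. Let $\cZ$ be the set of real states in $\cZ_C$ with $\gamma\le C_B(T+a)^{-7/4}$. It is non-empty, convex and compact, and the densities of its elements are uniformly bounded.

By (F1), convergence in $\cZ$ implies convergence of $\gamma$ in $\fS_1$. It therefore implies convergence of $\rho$ in every $L^p$ with $p<\infty$, of $w_\rho$ in $L^\infty$, and of $\theta$.

To $(A,\mu)\in\cZ\times I$, we associate the set of pairs $(A',\mu')$, where $A'$ is a real element of $\cD(k-\mu,\theta\sigma[A,\beta])$ and $\mu'$ is the point of $I$ closest to $\mu+N-\Tr\gamma$. This set is non-empty and convex, and it is contained in $\cZ\times I$ by~\eqref{eq:gammabound}. The graph is closed by~\eqref{eq:F} and Lemma~\ref{lem:cont}. By (F3), there is a fixed point $(A,\mu)$.

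If $\Tr\gamma<N$, then $\mu=\mu_+$, which contradicts Step~2. If $\Tr\gamma>N$, then $\mu=\mu_-$, which contradicts Step~3. Hence $\Tr\gamma=N$.

\paragraph{Step 5: removal of the truncation.}
We apply Lemma~\ref{lem:GM} with $\eta=1$, and set $\mathcal T=\Tr(T\gamma)$. By Hardy's inequality, $\int\rho w\le8N_*\mathcal T$ and $\int|v_\ext|\rho\le Z\sqrt{8N\mathcal T}$. Thus
\begin{equation}\label{eq:kin}
\mathcal T-\big(Z+2\sqrt{N_*}\big)\sqrt{8N\mathcal T}\le\mu N\le\mu_+N .
\end{equation}
So $\mathcal T\le\mathcal T_0$, where $\mathcal T_0$ does not depend on $B$. We choose $B=8\mathcal T_0$ for $\GW_N$, and $B=\|w_0\|_{L^\infty}$ for $\GW_N^0$. By~\eqref{eq:hardy}, $\theta=1$, and $(A,\mu)$ is a solution. \qed

\begin{remark}\label{rem:radial}
Consider the $\GW_N$ problem for an atom at the center of a ball $\Lambda$. In Step~4, we may restrict $A$ and $A'$ to be rotation-invariant. The solution then has a radial density.
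\end{remark}

\subsection{Proof of Theorem~\ref{th:sc}(ii)}\label{pf:whole}

Let $(A^n,\mu_n)$ be the solutions constructed above in $\Lambda_n=B(0,n)$, and let $h_n=T+v_\ext+F[\gamma_n]-\mu_n$. For the $\GW_N$ problem with $M=1$, we place the nucleus at the origin and use Remark~\ref{rem:radial}.

The same functions $\phi_j$ can be used in Step~2 for all $n$. By~\eqref{eq:kin}, the sequences $\Tr(T\gamma_n)$ and $\mu_n$ are then bounded. Consequently, $w_n$ is bounded in $L^\infty$, and $\sqrt{\rho_n}$ is bounded in $H^1$ because $\|\nabla\sqrt{\rho_n}\|^2\le2\Tr(T\gamma_n)$.

By~\eqref{eq:moment} and~\eqref{eq:c0} for $\phi\in C_c^\infty(\R^3)$, we may pass to a subsequence such that $\mu_n\to\mu$ and $A^n\to A$, where $A$ is a real state on $\cH$. The kinetic energy bound gives $\Tr(T\gamma)<\infty$ and $\rho_n\to\rho=\rho_\gamma$ in $L^1_{\rm loc}$. Let $N'=\Tr\gamma\le N$.

\paragraph{Step 1: bounds on the chemical potential.}
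We prove the following two assertions.
\begin{itemize}
\item[(A)] We have $\mu\le0$, and $\mu<0$ if $N'<Z$.
\item[(B)] For the $\GW_N$ problem, $\mu<-8N$ if $Z\ge Z_*(N,M)$.
\end{itemize}
Label the nuclei so that $z_1\ge Z/M$. Fix a normalized radial function $\phi\in C_c^\infty(\{1<|x|<2\})$, and set
\[
c=\int\frac{|\phi|^2}{|x|},\qquad\phi_r=r^{-3/2}\phi\Big(\frac{x-X_1}r\Big).
\]
The functions $\phi_r$, $r\in2^{\mathbb Z}$, are orthonormal. By Newton's theorem, the potential $|\phi_r|^2*|x|^{-1}$ is at most $c/r$, with equality on $B(X_1,r)$. It vanishes at infinity, so the Hartree term passes to the limit. Using $K[\gamma_n]\le0$ and~\eqref{eq:c0}, we obtain
\begin{equation}\label{eq:test}
\limsup_n\la\phi_r,h_n\phi_r\ra\le\frac C{r^2}-\frac{c(Z_r-N')}r-\mu,\qquad
\limsup_n\|\HH_nJ\phi_r\|\le|\mu|+\frac C{r^2}+\frac{Cc_0}r .
\end{equation}
Here $C$ depends only on $\phi$, and $Z_r\ge z_1$ is the nuclear charge inside $B(X_1,r)$, which equals $Z$ for large $r$.

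Suppose that $\mu>0$, or that $\mu=0$ and $N'<Z$. Then \eqref{eq:occ} and~\eqref{eq:test} give $\la\phi_r,\gamma\phi_r\ra\ge\delta>0$ for all large $r$. This contradicts $\Tr\gamma\le N$, and proves (A).

For (B), suppose that $-8N\le\mu\le0$. Let $C_1$ be a large constant depending only on $\phi$. If $z_1\ge C_1\max(1,N)$ and $C_1/z_1\le r\le1$, the two bounds in~\eqref{eq:test} are at most $-cz_1/(2r)$ and $C'Z/r$ respectively. By~\eqref{eq:occ}, $\la\phi_r,\gamma\phi_r\ra\ge\delta/M^2$, where $\delta>0$ depends only on $\phi$. Summing over the dyadic values of $r$ in this range gives
\[
N\ge\delta M^{-2}\log_2\frac Z{C_1M},
\]
which is false for $Z$ large enough.

\paragraph{Step 2: no charge is lost.}
Suppose that $N'<N$. Then $N'<Z$, so $\mu<0$ by (A). Let $0\le\eta\le1$ vanish on $B(0,r)$ and equal $1$ outside $B(0,2r)$, with $|\nabla\eta|\le1/r$. Set $t_n=\Tr(T\eta\gamma_n\eta)$ and $a_n=\int\eta^2\rho_n$. By Lemma~\ref{lem:GM},
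\begin{equation}\label{eq:tight}
t_n-\mu_na_n\le\epsilon(r)+2\Big(a_n\int\eta^2\rho_nw_n\Big)^{1/2},
\end{equation}
where $\epsilon(r)\to0$ as $r\to\infty$, and $\epsilon(r)$ does not depend on $n$. We estimate the last term in each of the three cases.
\begin{itemize}
\item For $\GW^0_N$, it is at most $2N\sup_{|x|\ge r}w_0^{1/2}$, which tends to $0$ as $r\to\infty$.
\item For $\GW_N$ with $M=1$, the functions $\sqrt{\rho_n}$ are radial and bounded in $H^1$. Strauss' radial lemma~\cite{Strauss} gives $\rho_n(y)\le C|y|^{-2}$. Splitting the convolution at $|x-y|=|x|/2$, we find $w_n(x)\le4N|x|^{-2}+C|x|^{-1}$. The last term of~\eqref{eq:tight} again tends to $0$, uniformly in $n$.
\item For $\GW_N$ with $Z\ge Z_*(N,M)$, inequality~\eqref{eq:HLS} gives $\int\eta^2\rho_nw_n\le8Nt_n$. The last term is then at most $t_n+8Na_n$, while $-\mu>8N$ by (B).
\end{itemize}
In every case, $\lim_{r\to\infty}\limsup_na_n=0$. Together with the convergence in $L^1_{\rm loc}$, this gives $N'=N$, a contradiction.

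\paragraph{Step 3: passage to the limit.}
The positive operators $\gamma_n$ converge weakly to $\gamma$, and $\Tr\gamma_n=\Tr\gamma=N$. Hence $\gamma_n\to\gamma$ in $\fS_1$~\cite[Chapter~2]{Simon}. The densities converge in $L^1$ and are bounded in $L^3$, so they converge in $L^{3/2}$. By~\eqref{eq:F},
\[
h_n\phi\to\big(T+v_\ext+F[\gamma]-\mu\big)\phi\qquad\text{for all }\phi\in C_c^\infty(\R^3),
\]
and $C_c^\infty(\R^3)$ is a core of the limiting operator. The uniform $H^1$ bound required in Lemma~\ref{lem:cont}(c) follows from~\eqref{eq:c0}. Lemma~\ref{lem:cont} then shows that $(A,\mu)$ is a solution in $\R^3$. The assertions on $\mu$ follow from (A) with $N'=N$. \qed

\begin{thebibliography}{99}
\bibitem{BASB} O.~J. Backhouse, M.~K. Allen, C.~J.~C. Scott and G.~H. Booth, Self-consistent GW via conservation of spectral moments, arXiv:2504.17439.
\bibitem{vBH} U. von Barth and B. Holm, Self-consistent $GW_0$ results for the electron gas, Phys. Rev. B 54 (1996), 8411.
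\bibitem{BCR} C. Berg, J.~P.~R. Christensen and P. Ressel, \emph{Harmonic Analysis on Semigroups}, Springer, 1984.
\bibitem{CGS} E. Canc\`es, D. Gontier and G. Stoltz, A mathematical analysis of the $\GW^0$ method for computing electronic excited energies of molecules, Rev. Math. Phys. 28 (2016), 1650008; arXiv:1506.01737. Section numbers refer to the arXiv version.
\bibitem{CKP} E. Canc\`es, A. Kirsch and S. Perrin-Roussel, A mathematical analysis of IPT-DMFT, arXiv:2406.03384.
\bibitem{Fan} K. Fan, Fixed-point and minimax theorems in locally convex topological linear spaces, Proc. Natl. Acad. Sci. USA 38 (1952), 121--126.
\bibitem{GM} V.~M. Galitskii and A.~B. Migdal, Application of quantum field theory methods to the many body problem, Sov. Phys. JETP 7 (1958), 96--104.
\bibitem{Hedin} L. Hedin, New method for calculating the one-particle Green's function with application to the electron-gas problem, Phys. Rev. 139 (1965), A796--A823.
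\bibitem{HRS} J.~W. Helton, R. Rashidi Far and R. Speicher, Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints, Int. Math. Res. Not. (2007), rnm086.
\bibitem{Kar} Yu. Karpeshina, Dyson equations: existence and estimates for the self-energy, arXiv:2611.39107.
\bibitem{LS} E.~H. Lieb and B. Simon, The Hartree--Fock theory for Coulomb systems, Comm. Math. Phys. 53 (1977), 185--194.
\bibitem{Lions} P.-L. Lions, Solutions of Hartree--Fock equations for Coulomb systems, Comm. Math. Phys. 109 (1987), 33--97.
\bibitem{SSV} R.~L. Schilling, R. Song and Z. Vondra\v cek, \emph{Bernstein Functions}, 2nd ed., De Gruyter, 2012.
\bibitem{Simon} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., AMS, 2005.
\bibitem{SDL} A. Stan, N.~E. Dahlen and R. van Leeuwen, Levels of self-consistency in the GW approximation, J. Chem. Phys. 130 (2009), 114105.
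\bibitem{SPUL} G. Stefanucci, Y. Pavlyukh, A.-M. Uimonen and R. van Leeuwen, Diagrammatic expansion for positive spectral functions beyond GW, Phys. Rev. B 90 (2014), 115134.
\bibitem{Strauss} W.~A. Strauss, Existence of solitary waves in higher dimensions, Comm. Math. Phys. 55 (1977), 149--162.
\bibitem{TDSG} F. Tandetzky, J.~K. Dewhurst, S. Sharma and E.~K.~U. Gross, Multiplicity of solutions to GW-type approximations, arXiv:1205.4274.
\end{thebibliography}

\end{document}
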